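\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Best response dynamics at subpolynomial degree]{Best response dynamics on random graphs of subpolynomial degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study synchronous best response dynamics for symmetric games with two strategies on $G(n,p)$, started from uniformly random strategies. We prove that every non-degenerate game reaches unanimity with high probability whenever $d=np\ge\exp((\log n)^{24/25})$. This was known for $d\ge\Lambda\sqrt n$ and, in the special case of majority dynamics, for $d\ge n^\delta$ with $\delta>0$ fixed. For majority and minority dynamics with $d\le n^{2/3}$ in this range, we also determine the number of rounds: it is $\lceil\log n/\log d\rceil$, unless this ratio is very close to an integer. The main step is a lower bound for the probability of a tie in round $t$ on a Poisson tree, which remains effective when $t$ grows with the degree.
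\end{abstract}
\maketitle

\section{Introduction}

In best response dynamics, the vertices of a graph are agents who play a fixed game against all of their neighbours. In every round, each agent adopts the strategy that would have served it best in the preceding round. The basic question is whether these local decisions lead to global agreement, and how soon.

Chellig, Durbac and Fountoulakis~\cite{CDF} considered this question for symmetric games with two strategies on the binomial random graph $G(n,p)$, with uniformly random initial strategies. Write $d=np$. Their main theorem gives unanimity within four rounds, for every non-degenerate game, when $d\ge\Lambda\sqrt n$ and $\Lambda$ is large. They also showed that a game with a bias towards one strategy needs only one round once $d$ exceeds a large multiple of $\log n$. The difficulty therefore lies with the unbiased games, which give \emph{majority dynamics} and \emph{minority dynamics}.

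Benjamini, Chan, O'Donnell, Tamuz and Tan~\cite{BCOTT} conjectured that majority dynamics on $G(n,p)$ leads to almost unanimity whenever $d\to\infty$. Their heuristic is that the advantage of the leading strategy is multiplied by about $\sqrt d$ in each round, so that about $\log n/\log d$ rounds are needed. Unanimity was proved for $d\gg n^{1/2}$ by Fountoulakis, Kang and Makai~\cite{FKM}, for $d\gg n^{2/5}\log n$ by Chakraborti, Kim, Lee and Tran~\cite{CKLT}, and for $d$ down to about $n^{1/3}$ by Jaffe~\cite{Jaffe} and by Kim and Tran~\cite{KT}. The strongest result we know of is due to Goel and Sah~\cite{GS}. For every fixed $\ell>2$ and $d=\Omega(n^{1/\ell})$, they prove unanimity within $2\lfloor\ell\rfloor+2$ rounds. All these arguments follow the process for a bounded number of rounds, and they leave the case $d=n^{o(1)}$ open. For minority dynamics we know of no improvement on~\cite{CDF}.

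In this paper we follow the process for an unbounded number of rounds. We prove unanimity for all non-degenerate games when $d\ge\exp((\log n)^{24/25})$, and we confirm the predicted number of rounds. In particular, the conjecture of~\cite{BCOTT} holds in this range. We do not settle it for smaller $d$.

Our starting point is the dynamic cavity method of Kanoria and Montanari~\cite{KM}. They gave an exact recursion for the trajectory of a vertex in a regular tree. For a fixed number of rounds and large degree, they showed that the influence of the neighbours is a Gaussian vector plus a reaction to the vertex's own past, and that a small bias grows by a factor of order $\sqrt d$ per round. As in~\cite{KM} and~\cite{GS}, we measure the advantage against a symmetric idealised process. We add two ingredients. The first is an explicit bound, $\exp(-Ct^{21})\sqrt d$, for the growth factor in round $t$. The second is a transfer of the recursion to $G(n,p)$ with an error smaller than the advantage itself. It works by deleting a few vertices, and does not need the graph enumeration used in~\cite{GS}.

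The paper is organised as follows. Section~\ref{sec:model} defines the model and Section~\ref{sec:results} states the results. In Section~\ref{sec:tree} we analyse the dynamics on a Poisson tree. In Section~\ref{sec:graph} we show that $G(n,p)$ approximately obeys the same recursion. Section~\ref{sec:growth} completes the proof, and Section~\ref{sec:discussion} discusses what remains open.

\section{Games on graphs}\label{sec:model}

We use the terminology of~\cite{CDF}. Let $G$ be a graph and $Q=(q_{i,j})_{i,j\in\{0,1\}}$ a real matrix, where $q_{i,j}$ is the payoff for playing $i$ against $j$. In round $t\ge0$ a vertex $v$ plays $S_t(v)\in\{0,1\}$ against all of its neighbours. It switches in round $t+1$ if and only if the other strategy would have earned it a strictly larger total payoff in round $t$. The system with initial configuration $\mathcal S$ is denoted by $(G,Q,\mathcal S)$, and $\mathcal S_{1/2}$ is a uniformly random configuration, independent of $G$.

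The matrix $Q$ is \emph{non-degenerate} if $q_{0,0}-q_{1,0}$ and $q_{1,1}-q_{0,1}$ are both positive (the \emph{majority regime}) or both negative (the \emph{minority regime}). Its \emph{skew} is $\lambda=(q_{1,1}-q_{0,1})/(q_{0,0}-q_{1,0})$. The \emph{advantage} in round $t$ is $\eta_t=|\sum_v(2S_t(v)-1)|$, and the system is \emph{unanimous} in round $t$ if all vertices play the same strategy. On a graph with no isolated vertices, unanimity persists.

If $\lambda=1$, a vertex adopts the more common strategy in its neighbourhood in the majority regime, and the less common one in the minority regime. It keeps its strategy at a tie. Let $\kappa=1$ in the first regime and $\kappa=-1$ in the second, and define the \emph{spins} $\sigma_t(v)=\kappa^t(2S_t(v)-1)$. Both rules then read
\begin{equation}\label{eq:rule}
\sigma_{t+1}(v)=\sgn\Big(h_t(v)+\frac\kappa2\sigma_t(v)\Big),\qquad h_t(v)=\sum_{u\sim v}\sigma_t(u).
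\end{equation}
We call $h_t(v)$ the \emph{field} at $v$. The \emph{trajectory} of $v$ up to time $t$ is $(\sigma_0(v),\dots,\sigma_t(v))$, an element of $\Sigma_t=\{-1,1\}^{\{0,\dots,t\}}$. An \emph{input} is a sequence $y=(y_s)_{s\ge0}$ with entries in $\{-1,0,1\}$. To \emph{feed} $y$ to $v$ is to add $y_s$ to the field at $v$ at each time $s$. Trajectories up to time $t$ depend only on $y_0,\dots,y_{t-1}$, so a trajectory may itself be used as an input.

\section{Main results}\label{sec:results}

We write a.a.s.\ for ``with probability tending to $1$ as $n\to\infty$''. Throughout,
\[
d=np\qquad\text{and}\qquad\eps=(\log d)^{-1/16}.
\]

\begin{theorem}\label{thm:main}
Let $Q$ be non-degenerate, let $d\ge\exp((\log n)^{24/25})$ and put $\ell=\log n/\log d$. Then a.a.s.\ $(G(n,p),Q,\mathcal S_{1/2})$ is unanimous after at most $\ell+3$ rounds. If moreover $\lambda=1$ and $d\le n^{2/3}$, then a.a.s.\ the first unanimous round is at least $\lceil\ell-2\eps\rceil$ and at most $\lceil\ell+2\eps\rceil$.
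\end{theorem}

For example, if $d=n^{1/\ell}$ for a fixed non-integer $\ell>2$, then majority dynamics takes exactly $\lfloor\ell\rfloor+1$ rounds, which is half the upper bound in~\cite{GS}. We derive Theorem~\ref{thm:main} from a result about deterministic initial configurations, which applies to much sparser graphs.

\begin{theorem}\label{thm:fixed}
Let $Q$ be non-degenerate with $\lambda=1$, and let $\exp((\log\log n)^2)\le d\le n^{2/3}$. Let $\mathcal S$ be a configuration with advantage $\eta_0=nd^{-L/2}$, where
\[
\eta_0\ge\frac{\sqrt n}{\log n}\qquad\text{and}\qquad1\le L\le2(\log d)^{1/24}.
\]
Then a.a.s.\ the system $(G(n,p),Q,\mathcal S)$ has the following properties.
\begin{enumerate}[(i)]
\item $\eta_t=\eta_0d^{t/2+o(1)}$ for all $t\le L-1$, and $\eta_t=o(n)$ for all $t\le L-\eps$.
\item The system is unanimous in every round $t\ge\lceil L+\eps\rceil$. The common strategy is the one that led initially, except in odd rounds of the minority regime, when it is the other one.
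\end{enumerate}
\end{theorem}

Thus an advantage of $\max\{\sqrt n,\ n\exp(-(\log d)^{25/24})\}$ decides the outcome. For $d=n^{o(1)}$, the earlier results on majority dynamics need an advantage of order $n/d$~\cite{TV} or at least $n/d^{3/2}$~\cite{Jaffe,KT}.

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:fixed}]
Two cases are covered by~\cite{CDF}. If $\lambda\ne1$ and $d/\log n\to\infty$, the system is a.a.s.\ unanimous after one round. If $d/\sqrt n\to\infty$, it is a.a.s.\ unanimous after $4\le\ell+3$ rounds. So let $\lambda=1$ and $d\le n^{2/3}$. Then $3/2\le\ell\le(\log d)^{1/24}$. A.a.s.\ $\sqrt n/\log n\le\eta_0\le\sqrt n\log n$, in which case $L=\ell+o(\eps)$. Condition on $\mathcal S_{1/2}$ and apply Theorem~\ref{thm:fixed}.
\end{proof}

\subsection{Notation and probabilistic tools}
From now on we assume the hypotheses of Theorem~\ref{thm:fixed}, and that $n$ is large. Put
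\[
T=\lceil L+\eps\rceil-1,\qquad b_t=d^{(t-L)/2}.
\]
Then $T\ge1$ and $L-1+\eps\le T<L+\eps$. Since $T=O((\log d)^{1/24})$ and $\eps\log d=(\log d)^{15/16}$, we have
\begin{equation}\label{eq:scales}
\eps T\to0,\qquad\exp(T^{22})=d^{o(\eps)},\qquad\log n=d^{o(\eps)},\qquad d^{t/2}n^{-1/2}\le b_t\log n.
\end{equation}
The letters $C,c$ denote positive absolute constants, which may change between occurrences. All estimates are uniform over times $t\le T$, trajectories and inputs. We write $|\cdot|_1$ and $|\cdot|_\infty$ for the $\ell^1$ and $\ell^\infty$ norms.

We use Harris' inequality: increasing functions of independent spins are non-negatively correlated. We also use the Mecke formula~\cite{LP}: if $\mathcal P$ is a Poisson process whose intensity is $d$ times the law of an independent point $W$, then
\[
\EE\sum_{W'\in\mathcal P}f(W',\mathcal P)=d\,\EE f(W,\mathcal P+W).
\]
Finally, let $N$ be Poisson, or binomial with success probability at most $1/2$, and let $M$ be its mean. The following facts are standard~\cite{BHJ,CGS,JLR}.
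\begin{enumerate}[(P1)]
\item $\PP(|N-M|\ge a)\le2\exp(-a^2/(2M+a))$, and $\PP(N\ge a)\le2^{-a}$ if $a\ge10M$.
\item $\PP(N=k)\le C/\sqrt M$ for every $k$.
\item If $N$ is Poisson, it can be coupled with a standard normal $\xi$ so that $\EE|N-M-\sqrt M\xi|\le C$.
\item The total variation distance between $\mathrm{Bin}(m,p)$ and $\mathrm{Po}(mp)$ is at most $p$.
\item If $N,N'$ are independent Poisson variables with means $M/2+o(\sqrt M)$, where $M\to\infty$, then $\PP(N-N'=k)\ge c/\sqrt M$ for all integers $|k|\le3\sqrt M$.
\end{enumerate}

\section{The dynamics on a Poisson tree}\label{sec:tree}

\subsection{The cavity recursion}
Run~\eqref{eq:rule} on a Galton--Watson tree with offspring distribution $\mathrm{Po}(d)$ and independent uniform initial spins. Let $X(y)$ be the trajectory of the root when it is fed the input $y$, and let $\mu_t^y$ be its law on $\Sigma_t$. By symmetry, $X(-y)$ has the law of $-X(y)$.

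For a finite measure $\nu$ on $\Sigma_t$, let $U^\nu=\sum_{w\in\Sigma_t}N_ww$, where the $N_w\sim\mathrm{Po}(d\nu(w))$ are independent. For $x\in\Sigma_{t+1}$ and an input $y$, let $A_{x,y}$ be the set of integer vectors $(u_0,\dots,u_t)$ with
\begin{equation}\label{eq:ineq}
x_{s+1}\Big(u_s+y_s+\frac\kappa2x_s\Big)>0\qquad(0\le s\le t),
\end{equation}
and put $\Phi_{x,y}(\nu)=\PP(U^\nu\in A_{x,y})$. By induction on time, $X(y)=x$ if and only if the root has initial spin $x_0$ and the trajectories that its children follow, when fed $x$, have their sum in $A_{x,y}$. This gives the Poisson form of the recursion of~\cite{KM}:
\begin{equation}\label{eq:rec}
\mu_{t+1}^y(x)=\tfrac12\Phi_{x,y}(\mu_t^x).
\end{equation}
Differentiating the Poisson probabilities, we get
\begin{equation}\label{eq:deriv}
\frac{\partial\Phi_{x,y}}{\partial\nu(w)}=d\big(\PP(U^\nu+w\in A_{x,y})-\PP(U^\nu\in A_{x,y})\big).
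\end{equation}
These two events can differ only if $|U_s^\nu+y_s|\le1$ for some $s$. Each $U_s^\nu$ is a difference of two independent Poisson variables. So (P2) shows that, for measures of total mass at least $1/2$,
\begin{equation}\label{eq:lip}
|\Phi_{x,y}(\nu)-\Phi_{x,y}(\nu')|\le C(t+1)\sqrt d\,|\nu-\nu'|_1.
\end{equation}

The rest of this section proves the following lower bound for the probability of a tie.

\begin{proposition}\label{prop:tie}
For every $t\le T$ there is an $x\in\Sigma_t$ with the following property. If $\nu$ is a probability measure on $\Sigma_t$ with $|\nu-\mu_t^x|_1\le2d^{-3/5}$, and $j\in\{-1,0,1\}$, then
\[
\PP\big(x_{s+1}U_s^\nu\ge3\text{ for all }s<t,\ U_t^\nu=j\big)\ge\frac{\exp(-C(t+1)^{21})}{\sqrt d}.
\]
\end{proposition}

It suffices to treat $\kappa=1$. Indeed, let $(Dx)_s=(-1)^sx_s$. Multiplying the spin of $v$ at time $s$ by $(-1)^{s+\mathrm{depth}(v)}$ turns the process with $\kappa=-1$ and input $y$ into the process with $\kappa=1$ and input $-Dy$. By symmetry, the map $w\mapsto-Dw$ therefore carries $\mu_t^{Dx}$ for $\kappa=-1$ to $\mu_t^x$ for $\kappa=1$. Since $x_{s+1}(-Du)_s=(Dx)_{s+1}u_s$, if $x$ works for $\kappa=1$ then $Dx$ works for $\kappa=-1$.

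So let $\kappa=1$ until the end of the section. All spins and fields are then increasing functions of the initial spins. Fix $t\le T$, put $\tau=t+1$, and index vectors by $0,\dots,t$. Write $X=X(0)$, and let $h$ be the vector of fields at the root with no input. The subtrees at the children of the root form a Poisson process $\mathcal P$. For such a subtree $W$, let $W(x)$ be the trajectory of its root when the edge to its parent is replaced by the input $x$. With $U(x)=\sum_{W\in\mathcal P}W(x)$ we have $h=U(X)$.

\subsection{Small fields and the reaction of the neighbours}

\begin{lemma}\label{lem:anti}
For $k\ge1$ and $s\le t$,
\[
\PP\Big(\min_{r\le s}|h_r|\le k\Big)\le\frac{12(s+1)k}{\sqrt d},\qquad\PP(|h_s|\le k)\le\frac{12(s+k)}{\sqrt d}.
\]
\end{lemma}

\begin{proof}
Let $E_{s,j}$ be the event that $h_s=j$ and $|h_r|\ge2$ for all $r<s$. Both bounds follow from $\PP(E_{s,j})\le4/\sqrt d$, which we prove by induction on $s$. If $|h_r|\ge2$ for all $r<s$, then no input changes the trajectory of the root up to time $s$. Hence, by induction, $\PP(X_s(y)\ne X_s)\le12s/\sqrt d\le1/4$ for every $y$.

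Let $f=\one\{h_s\ge j+1\}$. Since $\EE U_s(0)^2=d$, the Cauchy--Schwarz inequality and the Mecke formula give
\[
\sqrt d\ge\EE[U_s(0)f]=d\,\EE\big[W_s(0)f(\mathcal P+W)\big].
\]
Condition on the original tree and its spins. Given also the shape of $W$, both factors on the right are increasing in the spins of $W$, and the first has mean zero. So the conditional expectation is non-negative, by Harris' inequality. On $E_{s,j}$, adding $W$ does not change $X$ up to time $s$, and so $f(\mathcal P+W)=\one\{W_s(X)=1\}$. The conditional expectation is then at least $1/2-1/4$. Thus $\sqrt d\ge d\,\PP(E_{s,j})/4$.
\end{proof}

Call the tree \emph{steady} if $|h_s|\ge2$ for all $s<t$. Then $X(y)=X$ up to time $t$ for every $y$. Define the \emph{reaction} to $x$ by $\theta(x)=\sqrt d\,\EE X(x)$; it is an odd function of $x$. By Lemma~\ref{lem:anti},
\begin{equation}\label{eq:steady}
\PP(\text{not steady})\le\frac{12t}{\sqrt d},\qquad|\mu_t^x-\mu_t^0|_1\le\frac{24t}{\sqrt d},\qquad|\theta(x)|_\infty\le24t.
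\end{equation}

Let $\Gamma=\EE XX^{\mathsf T}$ and $\Delta_{r,s}=\PP(X_r\ne X_s)$, so that $\Gamma_{r,s}=1-2\Delta_{r,s}$. Harris' inequality, applied given the shape of the tree, shows that $\Delta_{r,s}\le1/2$. We use the Cameron--Martin norm
\[
\|z\|=\sup\{\langle a,z\rangle:a^{\mathsf T}\Gamma a\le1\}\in[0,\infty].
\]
It satisfies $\|\Gamma a\|^2=a^{\mathsf T}\Gamma a$, and directly from the definition,
\begin{equation}\label{eq:norm}
|z_s|\le\|z\|,\qquad|z_r-z_s|\le2\sqrt{\Delta_{r,s}}\,\|z\|,\qquad\|w\|\le\mu_t^0(w)^{-1/2}\quad(w\in\Sigma_t).
\end{equation}
Let $g\sim N(0,\Gamma)$. If $\|z\|<\infty$, $0<r\le1$ and $I\subseteq[z_t-r/2,z_t+r/2]$ is an interval, then
\begin{equation}\label{eq:ball}
\PP(\|g-z\|\le r,\ g_t\in I)\ge|I|\Big(\frac r{3\sqrt\tau}\Big)^\tau\exp\big(-(\|z\|+1)^2/2\big).
\end{equation}
To see this, note that $g$ is a standard normal vector in the range of $\Gamma$ with the norm $\|\cdot\|$, and that $g_t$ can be taken as one of its orthonormal coordinates. The event contains a box with one side $I$ and all other sides of length $r/\sqrt\tau$.

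The next lemma says that the reaction to a typical trajectory has small norm.

\begin{lemma}\label{lem:bessel}
For every vector $a$ we have $\EE[\langle a,\theta(X)\rangle^2;\,\mathrm{steady}]\le a^{\mathsf T}\Gamma a$. Consequently $\EE[\|\theta(X)\|^2;\,\mathrm{steady}]\le\tau$.
\end{lemma}

\begin{proof}
Let $f(W)=\langle a,\theta(W(0))\rangle\one\{W\text{ is steady}\}$ and $F=\sum_{W\in\mathcal P}f(W)$. By symmetry $\EE f=0$, so $\EE F^2=d\,\EE f^2$. Adding a steady child $W$ has the same effect on the root as feeding it $W(0)$. The Mecke formula therefore gives
\[
\EE[F\langle a,X\rangle]=d\,\EE\big[f(W)\langle a,\theta(W(0))\rangle/\sqrt d\big]=\sqrt d\,\EE f^2.
\]
By Cauchy--Schwarz, $\EE f^2\le\EE\langle a,X\rangle^2=a^{\mathsf T}\Gamma a$. Taking $a\in\ker\Gamma$ shows that $\theta(X)$ lies almost surely in the range of $\Gamma$ on the steady event. Summing over a $\Gamma$-orthonormal basis gives the second claim.
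\end{proof}

Put $\varphi=U(0)/\sqrt d$. It has mean zero and covariance $\Gamma$, so $\EE\|\varphi\|^2\le\tau$.

\begin{lemma}\label{lem:approx}
\begin{enumerate}[(a)]
\item With probability at least $1-d^{-1/5}$, the tree is steady and $|h/\sqrt d-\varphi-\theta(X)|_\infty\le d^{-1/8}$.
\item Let $x$ be an input, let $\nu$ be a probability measure with $|\nu-\mu_t^x|_1\le2d^{-3/5}$, and let $1-d^{-1/10}\le a\le1$. Then $U^{a\nu}$ can be coupled with $g$ so that $|U^{a\nu}/\sqrt d-g-\theta(x)|_\infty\le d^{-1/12}$ with probability at least $1-d^{-1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For fixed $x$, the vector $U(x)-U(0)$ has mean $\sqrt d\,\theta(x)$. By~\eqref{eq:steady}, its coordinates have variance at most $48t\sqrt d$. Apply Chebyshev's inequality with deviation $d^{3/8}$, and a union bound over the $\tau2^\tau=d^{o(1)}$ choices of a coordinate and of $x\in\Sigma_t$.

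(b) Couple the counts $N_w$ with independent standard normals $\xi_w$ as in (P3), and set $g=\sum_w\sqrt{\mu_t^0(w)}\,\xi_ww$. There are three errors. By~\eqref{eq:steady}, the mean of $U^{a\nu}/\sqrt d$ differs from $\theta(x)$ by at most $(2+24t)d^{-1/10}$ in each coordinate. If all $|\xi_w|\le\log d$, then
\[
\sum_w\Big|\sqrt{a\nu(w)}-\sqrt{\mu_t^0(w)}\Big|\,|\xi_w|\le2^\tau\Big(d^{-1/10}+|\nu-\mu_t^0|_1^{1/2}\Big)\log d\le d^{-1/10+o(1)}.
\]
Finally, by Markov's inequality, the errors from (P3) contribute at most $d^{-1/10}$, except with probability $C2^\tau d^{-2/5}$.
\end{proof}

\subsection{Two trajectories which differ only near time $t$}
Here two times $r,s$ are regarded as near if $\Delta_{r,s}$ is small. We first show that nearness passes from one round to the next.

\begin{lemma}\label{lem:near}
Let $r,s<t$ and $d^{-1/10}\le\gamma\le1$. If $\Delta_{r,s}\le\gamma^3$, then $\Delta_{r+1,s+1}\le80\gamma$.
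\end{lemma}

\begin{proof}
If $X_{r+1}\ne X_{s+1}$ then $h_rh_s\le0$, so $|h_s|\le\gamma\sqrt d$ or $|h_r-h_s|>\gamma\sqrt d$. The first event has probability at most $13\gamma$, by Lemma~\ref{lem:anti}. On the event of Lemma~\ref{lem:approx}(a), the second forces coordinates $r$ and $s$ of $\varphi+\theta(X)$ to differ by at least $\gamma/2$. By Lemma~\ref{lem:bessel}, this difference, restricted to the steady event, has $L^2$ norm at most $4\sqrt{\Delta_{r,s}}$. Hence the second event has probability at most $d^{-1/5}+64\Delta_{r,s}/\gamma^2\le65\gamma$.
\end{proof}

Set
\[
\delta=\tau^{-5/2}/3200,\qquad\mathcal N=\{s<t:\Delta_{s,t}\le\delta^2\}.
\]
The next lemma uses fields so large that the reaction cannot change their signs. It needs no lower bound from earlier rounds, and for this reason our losses do not compound.

\begin{lemma}\label{lem:bump}
There is a vector $\beta$ with entries in $\{-1,0,1\}$ such that $\beta_t=1$, $\beta_s=0$ for $s\notin\mathcal N\cup\{t\}$, and $\|\beta\|\le\exp(C\tau^{20})$.
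\end{lemma}

\begin{proof}
For $t=0$ take $\beta=(1)$. Let $t\ge1$. We find $w^+,w^-\in\Sigma_t$ that agree outside $\mathcal N\cup\{t\}$ and satisfy $w_t^\pm=\pm1$ and $\mu_t^0(w^\pm)\ge\exp(-C\tau^{20})$. By~\eqref{eq:norm}, $\beta=(w^+-w^-)/2$ is then as required.

Put $\gamma=\delta^2/80$ and $\mathcal F=\{r<t-1:\Delta_{r,t-1}>\gamma^3\}$. Let $e_s$ denote the standard basis vectors. The Gaussian vector $g'=g-g_{t-1}\Gamma e_{t-1}$ has $g'_{t-1}=0$ and $\EE\|g'\|^2\le\tau$. For $r\in\mathcal F$, the variance of $g'_r$ is $1-\Gamma_{r,t-1}^2\ge\gamma^3$. So, with probability at least $1/4$, we have $\|g'\|\le2\sqrt\tau$ and $|g'_r|\ge\gamma^{3/2}/(2\tau)$ for all $r\in\mathcal F$. Let $M=50\tau$. Multiplying one such outcome by $4M\tau\gamma^{-3/2}$, we obtain a deterministic vector $\psi$ with
\[
\psi_{t-1}=0,\qquad|\psi_r|\ge2M\quad(r\in\mathcal F),\qquad\|\psi\|\le C\tau^{10}.
\]
Let $z^\pm=\psi\pm M\Gamma e_{t-1}$. Then $z^\pm_{t-1}=\pm M$, and for $r\in\mathcal F$ the coordinate $z_r^\pm$ has the sign of $\psi_r$ and modulus at least $M$.

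Couple $U(0)$ with $g$ by Lemma~\ref{lem:approx}(b), independently of $X_0$. By~\eqref{eq:steady} and (P1), at most $24t\sqrt d$ children are not steady, except with probability $e^{-\sqrt d}$. In that case $|h-U(0)|_\infty\le48t\sqrt d$. By~\eqref{eq:ball}, $\PP(\|g-z^\pm\|\le1)\ge\exp(-C\tau^{20})=d^{-o(1)}$, which is much larger than the failure probabilities. So for each choice of sign, with probability at least $\exp(-C\tau^{20})$, we have $X_0=1$ and $|h/\sqrt d-z^\pm|_\infty\le48t+2<M$. This implies
\[
X_0=1,\qquad X_t=\pm1,\qquad X_{r+1}=\sgn\psi_r\quad(r\in\mathcal F).
\]
Let $w^\pm$ be a most likely trajectory with these properties; this costs a factor of at most $2^\tau$. If $w_s^+\ne w_s^-$ and $s<t$, then $s\ge1$ and $\Delta_{s-1,t-1}\le\gamma^3$. Lemma~\ref{lem:near} now gives $s\in\mathcal N$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tie}}
We look for a field vector that vanishes at time $t$ and has the signs of a typical trajectory at all earlier times.

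\begin{lemma}\label{lem:direction}
Suppose that $\Delta_{s,t}>0$ for all $s<t$. Then there are $x\in\Sigma_t$, a vector $Z$ and a number $\rho$ with $\exp(-C\tau^{20})\le\rho\le1$ such that
\[
\|\theta(x)\|\le4\sqrt\tau,\qquad\|Z\|\le1,\qquad Z_t=0,\qquad x_{s+1}Z_s\ge3\rho\sqrt{\Delta_{s,t}}\quad(s<t).
\]
\end{lemma}

\begin{proof}
Write $\Delta_s=\Delta_{s,t}$. By Lemmas~\ref{lem:anti} and~\ref{lem:bessel} and Markov's inequality, with probability at least $1/2$ the event of Lemma~\ref{lem:approx}(a) holds together with
\[
\min_{s\le t}|h_s|>\frac{\sqrt d}{100\tau},\qquad\|\theta(X)\|^2\le10\tau,\qquad\|\varphi\|^2\le10\tau.
\]
Fix such an outcome, negating all spins if necessary so that $h_t>0$. Let $x=X$ and $H=\varphi+\theta(x)$. Then
\[
\|H\|\le7\sqrt\tau,\qquad H_t\ge\frac1{200\tau},\qquad x_{s+1}H_s\ge\frac1{200\tau}\quad(s<t).
\]
By~\eqref{eq:norm}, $|H_s-H_t|\le14\sqrt{\tau\Delta_s}$. For $s\in\mathcal N$ this is less than $1/(200\tau)$, so $H_s>0$ and $x_{s+1}=1$.

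Next we raise the coordinates in $\mathcal N$ above coordinate $t$. Let
\[
Y=\sum_{s\in\mathcal N}\frac{\Gamma(e_s-e_t)}{\sqrt{\Delta_s}},\qquad\text{that is,}\qquad Y_r=\sum_{s\in\mathcal N}\frac{\EE[X_r(X_s-X_t)]}{\sqrt{\Delta_s}}.
\]
Then $\|Y\|\le2\tau$ and $|Y|_\infty\le2\tau\delta$. Spins take only two values, so $(X_r-X_t)(X_s-X_t)\ge0$ always. Hence $Y_s-Y_t\ge4\sqrt{\Delta_s}$ for $s\in\mathcal N$. The vector $H'=H+4\sqrt\tau\,Y$ satisfies $|H'-H|_\infty\le1/(400\tau)$, and therefore
\[
H'_t>0,\qquad x_{s+1}H'_s\ge\frac1{400\tau}\quad(s<t),\qquad H'_s-H'_t\ge2\sqrt{\Delta_s}\quad(s\in\mathcal N).
\]

Finally, let $Z'=H'-H'_t\beta$, with $\beta$ from Lemma~\ref{lem:bump}. Then $Z'_t=0$. For $s\in\mathcal N$ we have $x_{s+1}Z'_s=Z'_s\ge H'_s-H'_t$, and for the other $s<t$ we have $Z'_s=H'_s$. In both cases $x_{s+1}Z'_s\ge\sqrt{\Delta_s}/(400\tau)$. Since $\|Z'\|\le\exp(C\tau^{20})$, rescaling $Z'$ gives $Z$.
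\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tie}]
Along with the proposition, we prove by induction on $t$ that
\begin{equation}\label{eq:sep}
\Delta_{s,t}\ge d^{-1/16}\qquad(s<t).
\end{equation}
This is vacuous for $t=0$. Assume it for $t$, and take $x,Z,\rho$ from Lemma~\ref{lem:direction}. Note that $\rho=d^{-o(1)}$. Put $\omega=d^{-1/20}$ and $z=Z-\theta(x)$, and let $I\subseteq[-2\omega,2\omega]$ be an interval of length $\omega$. By~\eqref{eq:ball}, the event
\[
\|g-z\|\le\rho,\qquad g_t+\theta_t(x)\in I
\]
has probability at least $\omega\exp(-C\tau^{21})$. On this event, \eqref{eq:norm} and~\eqref{eq:sep} give, for every $s<t$,
\[
x_{s+1}(g_s+\theta_s(x))\ge3\rho\sqrt{\Delta_{s,t}}-2\rho\sqrt{\Delta_{s,t}}-2\omega\ge2d^{-1/25}.
\]
Hence, for $a$ and $\nu$ as in Lemma~\ref{lem:approx}(b), with probability at least $\omega\exp(-C\tau^{21})$ we have
\begin{equation}\label{eq:coarse}
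x_{s+1}U_s^{a\nu}\ge d^{1/2-1/25}\quad(s<t),\qquad\operatorname{dist}\big(U_t^{a\nu}/\sqrt d,\,I\big)\le d^{-1/12}.
\end{equation}
The constants here do not depend on $t$.

First take $a=1$, $\nu=\mu_t^x$ and $I=\pm[\omega,2\omega]$. By~\eqref{eq:rec}, both extensions $(x,1)$ and $(x,-1)$ have $\mu_{t+1}^0$-probability at least $d^{-1/20-o(1)}$. For each $s\le t$, one of them has its last entry different from $x_s$. This proves~\eqref{eq:sep} for $t+1$.

Now take $\nu$ as in the proposition, $a=1-\omega^2$ and $I=[0,\omega]$. Write $U^\nu=U^{a\nu}+U'$, where $U'$ is an independent copy of $U^{\omega^2\nu}$. By~\eqref{eq:steady}, each coordinate of $U'$ is a difference of independent Poisson variables with means $\omega^2d/2+o(\omega\sqrt d)$. Condition on an outcome of $U^{a\nu}$ satisfying~\eqref{eq:coarse}. By (P5), we have $U'_t=j-U_t^{a\nu}$ with probability at least $c/(\omega\sqrt d)$. By (P1), we have $|U'|_\infty\le\omega\sqrt d\log d$ except with probability $o(1/d)$. When both hold, so does the event in the proposition. Multiplying the probabilities completes the proof.
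\end{proof}

\section{From the tree to the random graph}\label{sec:graph}

We return to $\kappa\in\{-1,1\}$. Let $G=G(n,p)$. The initial spins are deterministic, and by symmetry we assume that their average is $+b_0$. Let $X_v^G(y)$ be the trajectory of $v$ when $y$ is fed to $v$ alone. Let $\hat\mu_t^y$ be the empirical distribution on $\Sigma_t$ of the $n$ trajectories $X_v^G(y)$. We show that these distributions nearly satisfy~\eqref{eq:rec}.

\begin{proposition}\label{prop:graph}
A.a.s., for all $t<T$, all $x\in\Sigma_{t+1}$ and all inputs $y$,
\[
\big|\hat\mu_{t+1}^y(x)-\tfrac12\Phi_{x,y}(\hat\mu_t^x)\big|\le b_{t+1}d^{-1/5}.
\]
\end{proposition}

\subsection{Fragile vertices}
Put
\[
k_0=\lceil\log n\rceil,\qquad K=d^{\eps/10}\max\{1,d^{T-L}\}\le d^{2\eps},\qquad K_0=Kd^{-\eps/20}.
\]
Let $\mathcal E$ be the event that, for all distinct $v,w$, at most $K_0$ neighbours of $w$ lie within distance $T-1$ of $v$ in $G-w$. If $G-w$ has maximum degree at most $2d$, then the conditional mean of this number is at most $2^Td^T/n\le K_0/10$, by~\eqref{eq:scales}. So (P1) gives $\PP(\mathcal E^c)\le n^{-20}$.

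A \emph{variant} of the process is obtained by pinning at most $k_0$ vertices to prescribed sequences in $\{-1,0,1\}$, and feeding an input to at most one vertex. For the remaining vertices, pinning $v$ to $0$ is the same as deleting it.

\begin{lemma}\label{lem:rigid}
Assume $\mathcal E$ and let $t\le T$. Consider two variants and a vertex $w$ pinned in neither. Suppose that, in one of them, $|h_s(w)|>K$ for all $s<t$. Then $w$ has the same trajectory up to time $t$ in both, and its fields at times $s<t$ differ by at most $K/2$.
\end{lemma}

\begin{proof}
Call a vertex a source if it is pinned or fed in either variant. Suppose that the two trajectories of $w$ agree up to time $s<t$. Differences start at sources and travel along at most one edge per round. So a neighbour of $w$ whose spins differ at time $s$ is within distance $s$ of a source in $G-w$. The fields at $w$ therefore differ by at most $2(2k_0+2)K_0+2\le K/2$, and the spins of $w$ agree at time $s+1$.
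\end{proof}

Let $F_t$ be the set of vertices $v$ with $|h_s(v)|\le2K$ for some $s<t$, in the unmodified process. We call the vertices of $F_T$ \emph{fragile}. On $\mathcal E$, an unpinned vertex that is not fragile has the same trajectory up to time $T$ in all variants.

\begin{lemma}\label{lem:fragile}
There are an event $\mathcal G\subseteq\mathcal E$ with $\PP(\mathcal G^c)\le n^{-10}$, and a number $\zeta\le CTK/\sqrt d$, with the following property. If $B'\subseteq B$ are vertex sets with $|B|\le k_0$, and $E$ is a set of pairs within $B$, then
\[
\PP\big(\mathcal G,\ E\subseteq E(G),\ B'\subseteq F_T\big)\le p^{|E|}\,2^{T|B|}\,\zeta^{|B'|}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal G_t=\mathcal E\cap\{|F_t|\le n/4\}$, so that $\mathcal G_0=\mathcal E$. For each $t<T$ we prove the displayed bound with $\mathcal G_t$ and $F_{t+1}$ in place of $\mathcal G$ and $F_T$.

Expose $G-B$, and let $R$ be the set of vertices whose fields in $G-B$ exceed $K$ in modulus at all times $s<t$. On $\mathcal G_t$ we have $|R|\ge n/2$, by Lemma~\ref{lem:rigid}. Next expose all remaining pairs except those between $B$ and $R$, and let $G'$ be the graph exposed so far. It contains $E$ with probability $p^{|E|}$. For each assignment $\mathbf x\in\Sigma_t^B$ of trajectories, run the process on $G'$ with $B$ pinned to $\mathbf x$. Let $a_s(v,\mathbf x)$ be the sum of the spins at time $s$ of the neighbours in $G'$ of a vertex $v\in B$.

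Suppose that $\mathcal E$ holds, in which case it also holds for $G'$, and let $\mathbf x$ consist of the true trajectories. By Lemma~\ref{lem:rigid}, up to time $t$ the vertices of $R$ follow their trajectories from $G-B$, both in $G$ and in the pinned process on $G'$. The vertices outside $B\cup R$ have the same neighbours in $G$ and $G'$, so they also behave identically in these two processes. Hence
\[
h_s(v)=a_s(v,\mathbf x)+\sum_{u\in R,\ u\sim v}\sigma_s^{G-B}(u)\qquad(v\in B,\ s\le t).
\]
Given $G'$, the last sums are independent for different $v$. If $|R|\ge n/2$, then by (P2) each takes any given value with probability at most $C/\sqrt d$. So, for fixed $\mathbf x$, the probability that for every $v\in B'$ the right-hand side has modulus at most $2K$ at some time $s\le t$ is at most $(CTK/\sqrt d)^{|B'|}$. A union bound over the at most $2^{T|B|}$ assignments proves the claim.

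Counting the $k_0$-subsets of $F_{t+1}$ and applying Markov's inequality, we obtain $\PP(\mathcal G_t\setminus\mathcal G_{t+1})\le(8\cdot2^T\zeta)^{k_0}\le n^{-20}$. Thus $\mathcal G=\mathcal G_T\subseteq\mathcal G_{T-1}$ is as required.
\end{proof}

By~\eqref{eq:scales}, $2^Td\zeta\le d^{1/2+O(\eps)}$, and therefore
\begin{equation}\label{eq:paths}
2^T\sum_{k\le t}(2^Td\zeta)^k\le d^{t/2+o(1)}\qquad(t\le T).
\end{equation}

\begin{lemma}\label{lem:influence}
Let $u\ne v$, let $t\le T$ and let $y$ be an input. The probability that $X_u^G(y)$ and $X_u^{G-v}(y)$ differ by time $t$ is at most $d^{t/2+o(1)}/n$.
\end{lemma}

\begin{proof}
The two variants differ only in the pinning of $v$. Tracing a difference at $u$ backwards in time gives a path from $v$ to $u$, of some length $k\le t$, all of whose vertices have different trajectories in the two variants. On $\mathcal G$, its $k$ vertices other than $v$ are fragile. By Lemma~\ref{lem:fragile}, the expected number of such paths of length $k$, on $\mathcal G$, is at most $n^{k-1}p^k2^{T(k+1)}\zeta^k$. Now use~\eqref{eq:paths}.
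\end{proof}

\subsection{Proof of Proposition~\ref{prop:graph}}
Fix $t<T$, $x\in\Sigma_{t+1}$ and $y$. Let $J_v$ be the indicator that $X_v^G(y)=x$ up to time $t+1$, so that $\hat\mu_{t+1}^y(x)=n^{-1}\sum_vJ_v$. We estimate the conditional means of the $J_v$, and then the fluctuations about them. We shall use~\eqref{eq:scales} and the inequality $\sqrt p\le d^{-1/4}$, which follows from $d\le n^{2/3}$.

\subsubsection*{The conditional means}
If $\sigma_0(v)\ne x_0$ then $J_v=0$, so suppose that $\sigma_0(v)=x_0$. Then $J_v=1$ if and only if the trajectories of the neighbours of $v$, in the variant with $v$ pinned to $x$, have their sum in $A_{x,y}$. We wish to replace the trajectory of each neighbour $u$ by $X_u^{G-v}(x)$.

For a given $u$, the update rules of these two variants differ only at the other neighbours of $v$, and no vertex of $G-v$ has different spins at time $0$. Suppose that the two trajectories of $u$ differ by time $t$. Tracing the difference backwards, we find a path in $G-v$ with at most $t$ vertices from another neighbour of $v$ to $u$. On $\mathcal G$ its vertices are all fragile. So $v$ lies on a cycle whose $k\le t$ other vertices are fragile. By Lemma~\ref{lem:fragile} and~\eqref{eq:paths}, the replacement is therefore valid for all $u$ at once, except with probability
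\[
n^{-10}+\sum_{k\le t}n^kp^{k+1}2^{T(k+1)}\zeta^k\le p\,d^{t/2+o(1)}\le b_{t+1}d^{-1/4+o(1)}.
\]

Let $n\nu(w)$ be the number of vertices $u\ne v$ with $X_u^{G-v}(x)=w$, for $w\in\Sigma_t$. Given $G-v$, the numbers of neighbours of $v$ in these classes are independent binomial variables. By (P4), the conditional probability that the replaced sum lies in $A_{x,y}$ is $\Phi_{x,y}(\nu)+O(2^tp)$. Lemma~\ref{lem:influence} gives $\EE|\nu-\hat\mu_t^x|_1\le d^{t/2+o(1)}/n$. Together with~\eqref{eq:lip}, these estimates show that, for every $v$,
\begin{equation}\label{eq:mean}
\EE\Big|\EE[J_v\mid G-v]-\one\{\sigma_0(v)=x_0\}\Phi_{x,y}(\hat\mu_t^x)\Big|\le b_{t+1}d^{-1/4+o(1)}.
\end{equation}

\subsubsection*{The fluctuations}
Put $\xi_v=J_v-\EE[J_v\mid G-v]$. For $u\ne v$, let $J'_v$ be the same indicator computed in $G-u$, and put $\xi'_v=J'_v-\EE[J'_v\mid G-v]$. Then $\xi'_v$ is a function of $G-u$, while $\EE[\xi_u\mid G-u]=0$. So Lemma~\ref{lem:influence} gives
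\[
|\EE\xi_u\xi_v|=|\EE\xi_u(\xi_v-\xi'_v)|\le2\,\PP(J_v\ne J'_v)\le d^{(t+1)/2+o(1)}/n.
\]
Consequently
\begin{equation}\label{eq:fluct}
\EE\Big|\frac1n\sum_v\xi_v\Big|\le d^{(t+1)/4+o(1)}n^{-1/2}\le b_{t+1}d^{-1/4+o(1)}.
\end{equation}

The proportion of vertices with $\sigma_0(v)=x_0$ differs from $1/2$ by $b_0/2\le b_{t+1}d^{-1/2}$. By~\eqref{eq:mean} and~\eqref{eq:fluct}, the left-hand side in Proposition~\ref{prop:graph} thus has mean at most $b_{t+1}d^{-1/4+o(1)}$. There are only $d^{o(1)}$ relevant triples $(t,x,y)$, so Markov's inequality and a union bound finish the proof.\qed

\section{Reaching unanimity: proof of Theorem~\ref{thm:fixed}}\label{sec:growth}

\subsection{The growth of the advantage}
Define deterministic measures on $\Sigma_t$ by
\[
\nu_0^y(\pm1)=\frac{1\pm b_0}2,\qquad\nu_{t+1}^y(x)=\tfrac12\Phi_{x,y}(\nu_t^x).
\]
Like $\mu_t^y$, the measure $\nu_t^y$ depends only on $y_0,\dots,y_{t-1}$. An \emph{upward shift of size $\alpha$} of a measure on $\Sigma_t$ moves some mass $c(w)\ge0$ from $(w,-1)$ to $(w,1)$, for each $w\in\Sigma_{t-1}$, where $\sum_wc(w)=\alpha$. (For $t=0$ the sequence $w$ is empty.)

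\begin{lemma}\label{lem:shift}
For all $t\le T$ and all $y$, the measure $\nu_t^y$ is an upward shift of $\mu_t^y$. Its size $\alpha_t^y$ satisfies
\[
d^{-o(\eps)}\min\{b_t,d^{-1/10}\}\le\alpha_t^y\le d^{o(\eps)}b_t.
\]
\end{lemma}

\begin{proof}
For $t=0$ the size is $b_0/2$. Suppose that every $\nu_t^x$ is an upward shift of $\mu_t^x$. An upward shift of $\nu$ can be realised by increasing $U_t^\nu$ and leaving the other coordinates unchanged. For $x\in\Sigma_t$, it therefore does not decrease $\Phi_{(x,1),y}(\nu)$ and it preserves $\Phi_{(x,1),y}(\nu)+\Phi_{(x,-1),y}(\nu)$. By~\eqref{eq:rec}, $\nu_{t+1}^y$ is an upward shift of $\mu_{t+1}^y$, and
\begin{equation}\label{eq:alpha}
\alpha_{t+1}^y=\frac12\sum_{x\in\Sigma_t}\big(\Phi_{(x,1),y}(\nu_t^x)-\Phi_{(x,1),y}(\mu_t^x)\big),
\end{equation}
where every term is non-negative. By~\eqref{eq:lip}, $\alpha_{t+1}^y\le CT2^T\sqrt d\max_x\alpha_t^x$. This gives the upper bound.

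For the lower bound, keep only the term in~\eqref{eq:alpha} whose $x$ is given by Proposition~\ref{prop:tie}. Scale down the shift, if necessary, to size $\min\{\alpha_t^x,d^{-3/5}\}$; this does not increase the term. Now perform the shift gradually. Proposition~\ref{prop:tie}, with $j=-y_t$, applies to every intermediate measure $\nu$. On its event, $U^\nu+(w,1)$ lies in $A_{(x,1),y}$ and $U^\nu+(w,-1)$ does not, whatever $w$ is. So~\eqref{eq:deriv} gives
\[
\alpha_{t+1}^y\ge\chi\sqrt d\,\min\{\alpha_t^x,d^{-3/5}\},\qquad\chi=\exp(-CT^{21}).
\]
By induction, $\alpha_t^y\ge\min\{\chi^tb_t/2,\ \chi d^{-1/10}\}$. Finally, $\chi^T=d^{-o(\eps)}$ by~\eqref{eq:scales}.
\end{proof}

Assume the conclusion of Proposition~\ref{prop:graph}, and let $r_t=\max_y|\hat\mu_t^y-\nu_t^y|_1$. Then $r_0=0$, and~\eqref{eq:lip} gives
\[
r_{t+1}\le2^{t+2}\big(CT\sqrt d\,r_t+b_{t+1}d^{-1/5}\big).
\]
Hence $r_t\le b_td^{-1/5+o(1)}$ for $t\le T$. Since $b_t\le d^{\eps/2}$, this is $o(\alpha_t^0)$.

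Let $m_t$ be the average spin at time $t$, so that $\eta_t=n|m_t|$. It is the mean of the last coordinate under $\hat\mu_t^0$. Under $\mu_t^0$ that mean is zero, so $m_t=2\alpha_t^0+O(r_t)$. We conclude that a.a.s.
\begin{equation}\label{eq:mag}
d^{-o(\eps)}\min\{b_t,d^{-1/10}\}\le m_t\le d^{o(\eps)}b_t\qquad(t\le T).
\end{equation}
If $t\le L-1$ then $b_t\le d^{-1/2}$, and if $t\le L-\eps$ then $b_t\le d^{-\eps/2}$. So~\eqref{eq:mag} proves part (i) of Theorem~\ref{thm:fixed}.

\subsection{The final round}
Put $m=Kd^{-1/2+\eps/5}$. If $T\le L$, then $m=d^{-1/2+3\eps/10}$ and $b_T\ge d^{-1/2+\eps/2}$. If $T>L$, then $m\le d^{-1/2+o(1)}$ and $b_T\ge1$. In both cases~\eqref{eq:mag} gives $m_T\ge m$. By Lemma~\ref{lem:fragile}, $\EE[|F_T|;\mathcal G]\le n2^T\zeta=o(nm)$. Thus a.a.s.
\begin{equation}\label{eq:final}
\mathcal E\text{ holds},\qquad m_T\ge m,\qquad|F_T|\le nm/10.
\end{equation}

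Fix a vertex $v$. For $u\ne v$, let $f_v(u)=\sigma_T^{G-v}(u)$ if the fields of $u$ in $G-v$ exceed $K$ in modulus at all times $s<T$, and let $f_v(u)=-1$ otherwise. The function $f_v$ is determined by $G-v$. On $\mathcal E$, Lemma~\ref{lem:rigid} shows that $f_v(u)\le\sigma_T(u)$, with equality if $u$ is not fragile. So~\eqref{eq:final} implies
\[
h_T(v)\ge\sum_{u\sim v}f_v(u)\qquad\text{and}\qquad\sum_{u\ne v}f_v(u)\ge nm/2.
\]
Condition on any $G-v$ for which the second inequality holds. The numbers of neighbours of $v$ with $f_v=1$ and with $f_v=-1$ are binomial, with means that are at most $d$ and differ by at least $dm/2$. By (P1), the probability that $\sum_{u\sim v}f_v(u)\le0$ is at most $4\exp(-cdm^2)$. This is $o(1/n)$, because $dm^2\ge d^{\eps/2}$.

A union bound shows that a.a.s.\ $h_T(v)>0$ for every $v$. Then all spins equal $1$ at time $T+1=\lceil L+\eps\rceil$. There are no isolated vertices, so this persists. As $\sigma_t=\kappa^t(2S_t-1)$, part (ii) of Theorem~\ref{thm:fixed} follows.\qed

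\section{Discussion}\label{sec:discussion}

We have shown that best response dynamics reaches unanimity for degrees down to $\exp((\log n)^{24/25})$, and that unbiased games take the number of rounds predicted in~\cite{BCOTT}. The conjecture of~\cite{BCOTT} concerns all $d\to\infty$, and we fall short of it. In particular, polylogarithmic degrees remain open.

The exponent $24/25$ is determined by the exponent $21$ in Proposition~\ref{prop:tie}, and we have not optimised either. However, tuning these exponents would not reach polylogarithmic degrees. There the process lasts for many more than $\log d$ rounds, so even a loss that is exponential in $t$ would cancel the gain of $\sqrt d$ per round. It would be interesting to know whether the factor $\exp(-C(t+1)^{21})$ can be replaced by a negative power of $t$.

Some condition on the growth of $d$ may well be necessary. Benjamini et al.\ also conjectured that for bounded $d$ the two strategies a.a.s.\ end up almost evenly split. If that holds for every fixed $d$, then by a diagonal argument it holds for some $d=d(n)$ tending to infinity. The two parts of their conjecture therefore cannot both be true as stated.

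\end{document}
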